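\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\setlist[enumerate]{label={\upshape(\roman*)},ref=(\roman*)}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Skew}{{\rm Skew}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Biquadratic forms vanishing on the diagonal:\\
a short proof of the sum of squares theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusion matrix of a polynomial diffusion on the unit sphere of $\R^d$ is encoded by a nonnegative biquadratic form that vanishes on the diagonal. Larsson and Pulido showed that all such forms are sums of squares when $d\le4$, and that some are not when $d\ge6$. We give a short, self-contained proof, whose negative half applies to every $d\ge5$. The counterexample is $2\|M\|^2-(\tr M)^2$, where $M$ is a $3\times3$ submatrix of $xy^\top-yx^\top$. It is nonnegative by the Cauchy--Schwarz inequality, and three substitutions show that it is not a sum of squares. The positive half follows the classical route of Finsler and Thorpe and is proved in full.\\[2ex]
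\noindent\textbf{MSC2020 subject classifications:} 11E25, 15A63, 60J60.
\end{abstract}

\section{Introduction}

A diffusion is called polynomial if its generator maps polynomials to polynomials without raising the degree; see \citet{CKT} and \citet{FL} for the general theory. When the state space is the unit ball or the unit sphere of $\R^d$, \citet{LP} describe the tangential part of the diffusion matrix by a biquadratic form $f$ with
\begin{equation}\label{eq:adm}
f(x,y)\ge0\quad\text{and}\quad f(x,x)=0\qquad\text{for all } x,y\in\R^d.
\end{equation}
The tangential noise can be generated by linear vector fields exactly when $f$ is a sum of squares of polynomials. Their main result, Theorem~3.5, says that this is automatic for $d\le4$ and can fail for $d\ge6$.

Their proof for $d\le4$ combines a dimension count for the space of diffusion matrices, the description of the Pl\"ucker ideal, a separation argument, and a rank bound of \citet{Barvinok}. For $d\ge6$ they use an example due to L\'aszl\'o; see also \citet{Laszlo}. Its nonnegativity rests on the commutator inequality of \citet{BW}. A sum of squares representation is excluded by finding eigenvectors of a $15\times15$ matrix and checking fifteen orthogonality relations.

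The same question has an older history in Riemannian geometry, where $f$ is a nonnegative sectional curvature. There the case $d=4$ is due to \citet{Thorpe}, and \citet{Zoltek} found counterexamples for $d\ge5$. \citet{BKM} point out that Thorpe's result is an instance of a lemma of \citet{Finsler}. They also note that both statements follow from the theorem of \citet{BSV} on varieties of minimal degree. Thus the case $d=5$, which \citet{LP} leave open, is settled in that literature.

The present paper proves the theorem, including $d=5$, using only elementary linear algebra. Section~\ref{S:sos} contains the statement, Theorem~\ref{T:sos}, followed by attributions in Remark~\ref{R:credit}. The proof is in Section~\ref{S:proofs}. The main simplification is in Section~\ref{S:neg}, where the counterexample is verified from two facts: a matrix of rank at most two satisfies $(\tr M)^2\le2\|M\|^2$, and a bounded polynomial is constant. No cited result is used in any proof.

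Our notation is as follows. The symmetric, positive semidefinite, and skew-symmetric $d\times d$ matrices are denoted by $\S^d$, $\S^d_+$, and $\Skew(d)$. Matrices carry the inner product $\langle A,B\rangle=\tr(A^\top B)$ and its norm $\|\cdot\|$. For $x,y\in\R^d$ we write
\[
x\wedge y=xy^\top-yx^\top,\qquad\text{with entries}\qquad a_{ij}=x_iy_j-x_jy_i.
\]
With $e_1,\ldots,e_d$ the standard basis, put $S_{ij}=e_i\wedge e_j$. Finally, $m=\binom d2$, and $D_1,\ldots,D_m$ are the matrices $S_{ij}$, $i<j$, in lexicographic order.

\section{Diffusion matrices, biquadratic forms, and squares}\label{S:sos}

A \emph{biquadratic form} in $d+d$ variables is a real polynomial $f(x,y)$ that is homogeneous of degree two in each of $x\in\R^d$ and $y\in\R^d$. We call it \emph{admissible} if it satisfies~\eqref{eq:adm}.

Let $\Ccal_+$ be the set of maps $c\colon\R^d\to\S^d_+$ whose entries are quadratic forms and which satisfy $c(x)x\equiv0$. Every biquadratic form can be written uniquely as $y^\top c(x)y$, with $c(x)$ a symmetric matrix of quadratic forms. When $c(x)$ is positive semidefinite, the conditions $x^\top c(x)x=0$ and $c(x)x=0$ are equivalent. Hence the form is admissible exactly when $c\in\Ccal_+$.

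For $H=(h_{pq})\in\S^m$, set $c_H(x)=\sum_{p,q}h_{pq}D_p\,xx^\top D_q^\top$. Since $y^\top S_{ij}x=-a_{ij}$, we have
\begin{equation}\label{eq:cH}
y^\top c_H(x)y=z^\top Hz,\qquad\text{where } z=(a_{ij})_{i<j}\in\R^m.
\end{equation}
The following standard observation links these maps to sums of squares; compare \citet[Lemma~3.4]{LP}.

\begin{lemma}\label{L:squares}
Let $f(x,y)=y^\top c(x)y$ with $c\in\Ccal_+$. Every polynomial $g$ with $g^2\le f$ has the form $g=\sum_{i<j}g_{ij}a_{ij}$ with real constants $g_{ij}$. Consequently, $f$ is a sum of squares of polynomials if and only if $c=c_H$ for some $H\in\S^m_+$.
\end{lemma}

\begin{proof}
For fixed $x$ and $y$, the polynomial $s\mapsto g(sx,y)$ has absolute value at most $|s|f(x,y)^{1/2}$, so it is a constant multiple of $s$. Thus $g$ is linear in $x$, and likewise in $y$. Since $g(x,x)=0$, it is alternating, which is the first claim. The second follows from~\eqref{eq:cH}, because $\S^m_+$ consists of the finite sums of matrices $uu^\top$.
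\end{proof}

We can now state the theorem. In each part, the two formulations are equivalent by Lemma~\ref{L:squares}. The proofs are given in Sections~\ref{S:pos} and~\ref{S:neg}, which are independent of each other.

\begin{theorem}\label{T:sos}
\begin{enumerate}
\item\label{T:pos} For $d\le4$, all admissible forms in $d+d$ variables are sums of squares. That is, every $c\in\Ccal_+$ equals $c_H$ for some $H\in\S^m_+$.
\item\label{T:neg} For each $d\ge5$, some admissible form in $d+d$ variables is not a sum of squares. That is, some $c\in\Ccal_+$ differs from $c_H$ for every $H\in\S^m_+$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:credit}
The ingredients of part~\ref{T:pos} are classical. Lemma~\ref{L:Q} below is the usual way of recovering a curvature tensor from its sectional curvatures. The use of the Pl\"ucker quadric is due to \citet{Thorpe}. The multiplier $\lambda$ is found by a standard proof of Finsler's lemma, of the kind used by \citet{KS}.

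In part~\ref{T:neg}, the contribution is the expression~\eqref{eq:f} and the short verification it permits. No novelty is claimed for the polynomial itself: up to permuting coordinates and changing their signs, it is the example of \citet{Zoltek} as I remember it. I have not been able to consult that article, and so could not compare the two verifications directly. The quadratic form $2\|M\|^2-(\tr M)^2$ is familiar from the $2$-positive, but not completely positive, map of \citet{Choi}. Constraining the summands of a sum of squares through zeros and growth is also an old technique; see for instance \citet{CL} and \citet{Reznick}.
\end{remark}

\section{Proofs for Section~\ref{S:sos}}\label{S:proofs}

An admissible form stays admissible when it is viewed as a form in more variables. This does not affect whether it is a sum of squares, since the added variables can be set to zero. It therefore suffices to prove part~\ref{T:pos} for $d=4$ and part~\ref{T:neg} for $d=5$.

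\subsection{Proof of Theorem~\ref{T:sos}\ref{T:pos}}\label{S:pos}

We first express $f$ as a function of $x\wedge y$.

\begin{lemma}\label{L:Q}
If $f$ is admissible, then $f(x,y)=Q(x\wedge y)$ for a quadratic form $Q$ on $\Skew(d)$.
\end{lemma}

\begin{proof}
Write $f(x,y)=T(x,x;y,y)$, where $T(u,v;w,z)=\sum\tau_{ijkl}u_iv_jw_kz_l$ is symmetric in $(u,v)$ and in $(w,z)$. The function $f(x,\cdot)$ has a minimum at $x$, so $T(x,x;x,y)=0$ for all $x,y$. Differentiating this identity with respect to $x$ in the direction $y$ gives
\[
f(x,y)=-2\,T(x,y;x,y).
\]
In particular $f(x,y)=f(y,x)$. Therefore
\[
\sum\tau_{ijkl}\,a_{ik}a_{jl}=f(x,y)-2\,T(x,y;x,y)+f(y,x)=3f(x,y),
\]
and one third of the left-hand side defines $Q$.
\end{proof}

Now let $d=4$, let $f$ be admissible, and take $Q$ from the lemma. For an arbitrary $A=(a_{ij})\in\Skew(4)$, put
\[
P(A)=a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}.
\]
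Expanding shows that $P(x\wedge y)=0$. Conversely, the $(k,l)$ entry of $a_{ij}A-Ae_i\wedge Ae_j$ is $a_{ij}a_{kl}-a_{ik}a_{jl}+a_{il}a_{jk}$. This is alternating in the four indices, so it equals $0$ or $\pm P(A)$. Hence, if $P(A)=0$ and some $a_{ij}$ is nonzero, then $A=(a_{ij}^{-1}Ae_i)\wedge Ae_j$. As $f$ is nonnegative, we obtain
\begin{equation}\label{eq:cone}
Q(A)\ge0\quad\text{whenever}\quad P(A)=0.
\end{equation}

Take any $U,V\in\Skew(4)$ with $P(U)=1$ and $P(V)=-1$; examples are $S_{12}\pm S_{34}$. The quadratic polynomial $t\mapsto P(U+tV)$ has constant term $1$ and leading coefficient $-1$, so it has a real root $t$. Every quadratic form $R$ satisfies
\[
R(U+tV)+R(tU-V)=(1+t^2)\big(R(U)+R(V)\big).
\]
With $R=P$, this gives $P(tU-V)=0$. With $R=Q$, it then gives $Q(U)+Q(V)\ge0$ by~\eqref{eq:cone}. Thus $\lambda=\inf\{Q(U)\colon P(U)=1\}$ is finite, and $Q(V)+\lambda\ge0$ whenever $P(V)=-1$.

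It follows that $Q-\lambda P$ is nonnegative wherever $P$ equals $1$, $-1$ or $0$, and hence everywhere by scaling. So $Q-\lambda P=\sum_r\ell_r^2$ for some linear forms $\ell_r$ on $\Skew(4)$. Evaluating at $x\wedge y$ yields $f(x,y)=\sum_r\ell_r(x\wedge y)^2$. \qed

\subsection{Proof of Theorem~\ref{T:sos}\ref{T:neg}}\label{S:neg}

For $x,y\in\R^5$, let $M$ be the upper right $3\times3$ corner of $x\wedge y$, and define
\begin{equation}\label{eq:f}
f(x,y)=2\|M\|^2-(\tr M)^2,\qquad
M=\begin{pmatrix}a_{13}&a_{14}&a_{15}\\ a_{23}&a_{24}&a_{25}\\ 0&a_{34}&a_{35}\end{pmatrix}.
\end{equation}
This is a biquadratic form with $f(x,x)=0$. Let $\Pi$ be the orthogonal projection onto the range of $M$. Then $\|\Pi\|^2=\rk M\le\rk(x\wedge y)\le2$, so the Cauchy--Schwarz inequality gives
\[
(\tr M)^2=\langle\Pi,M\rangle^2\le2\|M\|^2.
\]
Thus $f$ is admissible.

Since $a_{12}$ and $a_{45}$ do not occur in $M$, the form $f$ is constant along each of the following three curves, parameterized by $t\in\R$:
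\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|c|c}
x&y&x\wedge y&f(x,y)\\ \hline
te_1-e_4&te_2+e_3&S_{34}+t(S_{13}+S_{24})+t^2S_{12}&2(1+2t^2)-(2t)^2=2\\
e_2-te_5&e_3+te_4&S_{23}+t(S_{24}+S_{35})+t^2S_{45}&2(1+2t^2)-(2t)^2=2\\
e_1-e_5&te_3&t(S_{13}+S_{35})&2(2t^2)-(2t)^2=0
\end{array}
\]
Suppose that $f$ is a sum of squares, and let $g^2$ be any one of them. By Lemma~\ref{L:squares}, $g=\sum_{i<j}g_{ij}a_{ij}$. Along each curve, $g$ is a bounded polynomial in $t$, so its coefficient of $t$ vanishes:
\[
g_{13}+g_{24}=g_{24}+g_{35}=g_{13}+g_{35}=0.
\]
Hence $g(e_1,e_3)=g_{13}=0$. This holds for every summand, whereas $f(e_1,e_3)=2-1=1$, a contradiction. \qed

\begin{remark}
The curves come from the equality case of the Cauchy--Schwarz inequality. They give $M$ the diagonals $(t,t,0)$, $(0,t,t)$ and $(t,0,t)$ while keeping its other entries bounded. On the first two curves the Pl\"ucker relations require a further entry of $x\wedge y$ to be large. That entry is placed outside $M$, where it does not affect $f$.
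\end{remark}

\begin{thebibliography}{99}

\bibitem[Barvinok(1995)]{Barvinok}
A.~I. Barvinok. Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput. Geom.}, 13:189--202, 1995.

\bibitem[Bettiol et~al.(2021)]{BKM}
R.~G. Bettiol, M.~Kummer, and R.~A.~E. Mendes. Convex algebraic geometry of curvature operators. \emph{SIAM J. Appl. Algebra Geom.}, 5:200--228, 2021. arXiv:1908.03713.

\bibitem[Blekherman et~al.(2016)]{BSV}
G.~Blekherman, G.~G. Smith, and M.~Velasco. Sums of squares and varieties of minimal degree. \emph{J. Amer. Math. Soc.}, 29:893--913, 2016.

\bibitem[B\"ottcher and Wenzel(2008)]{BW}
A.~B\"ottcher and D.~Wenzel. The Frobenius norm and the commutator. \emph{Linear Algebra Appl.}, 429:1864--1885, 2008.

\bibitem[Choi(1972)]{Choi}
M.-D. Choi. Positive linear maps on $C^*$-algebras. \emph{Canad. J. Math.}, 24:520--529, 1972.

\bibitem[Choi and Lam(1977)]{CL}
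M.-D. Choi and T.-Y. Lam. Extremal positive semidefinite forms. \emph{Math. Ann.}, 231:1--18, 1977.

\bibitem[Cuchiero et~al.(2012)]{CKT}
C.~Cuchiero, M.~Keller-Ressel, and J.~Teichmann. Polynomial processes and their applications to mathematical finance. \emph{Finance Stoch.}, 16:711--740, 2012.

\bibitem[Filipovi\'c and Larsson(2016)]{FL}
D.~Filipovi\'c and M.~Larsson. Polynomial diffusions and applications in finance. \emph{Finance Stoch.}, 20:931--972, 2016.

\bibitem[Finsler(1936)]{Finsler}
P.~Finsler. \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen. \emph{Comment. Math. Helv.}, 9:188--192, 1936/37.

\bibitem[Kre\u{\i}n and \v{S}mul'jan(1966)]{KS}
M.~G. Kre\u{\i}n and Ju.~L. \v{S}mul'jan. Plus-operators in a space with an indefinite metric. \emph{Mat. Issled.}, 1:131--161, 1966.

\bibitem[Larsson and Pulido(2017)]{LP}
M.~Larsson and S.~Pulido. Polynomial diffusions on compact quadric sets. \emph{Stochastic Process. Appl.}, 127:901--926, 2017. arXiv:1511.03554.

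\bibitem[L\'aszl\'o(2012)]{Laszlo}
L.~L\'aszl\'o. Sum of squares representation for the B\"ottcher--Wenzel biquadratic form. \emph{Acta Univ. Sapientiae Inform.}, 4:17--32, 2012. arXiv:1207.6372.

\bibitem[Reznick(1978)]{Reznick}
B.~Reznick. Extremal PSD forms with few terms. \emph{Duke Math. J.}, 45:363--374, 1978.

\bibitem[Thorpe(1972)]{Thorpe}
J.~A. Thorpe. On the curvature tensor of a positively curved $4$-manifold. In \emph{Proceedings of the Thirteenth Biennial Seminar of the Canadian Mathematical Congress}, volume~2, pages 156--159, 1972.

\bibitem[Zoltek(1979)]{Zoltek}
S.~M. Zoltek. Nonnegative curvature operators: some nontrivial examples. \emph{J. Differential Geom.}, 14:303--315, 1979.

\end{thebibliography}

\end{document}
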